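# A short proof of the Cuong–Dung–Nhan theorem on top local cohomology and catenarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuong, Dung and Nhan characterized the catenarity of the unmixed support of a module by its top local cohomology. Their proof uses secondary representation, the dimension theory of Artinian modules, and Ratliff's catenarity criterion. We give a shorter proof that assumes none of these. The main step moves a height-one prime, without changing its dimension, by multiplying a primary ideal by a single fraction $1+b^2/a$.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring and $M\ne0$ a finitely generated $R$-module of dimension $d$. Let $U_M(0)$ be the largest submodule of $M$ of dimension less than $d$, where the zero module has dimension $-1$. Put
$$H=H^d_{\mathfrak m}(M),\qquad N=M/U_M(0),\qquad \operatorname{Usupp}M=\operatorname{Supp}N .$$
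A *system of parameters* of $H$ is a shortest sequence $x_1,\dots,x_n$ in $\mathfrak m$ such that $0:_H(x_1,\dots,x_n)$ has finite length. Hats denote $\mathfrak m$-adic completion.

**Theorem** (Cuong–Dung–Nhan [CDN]). *The following are equivalent.*

**(i)** $\operatorname{Ann}_R(0:_H\mathfrak p)=\mathfrak p$ *for every prime* $\mathfrak p\supseteq\operatorname{Ann}_RH$.

**(ii)** $\operatorname{Usupp}M$ *is catenary.*

**(iii)** $\operatorname{Usupp}M=\{P\cap R: P\in\operatorname{Usupp}_{\widehat R}\widehat M\}$.

**(iv)** *A sequence $x_1,\dots,x_d$ in $\mathfrak m$ is a system of parameters of $H$ if and only if it is a system of parameters of $N$.*

### Previous work

The proof in [CDN] uses attached primes, Noetherian dimension, and results of Tang and Zakeri [TZ] on parameters of Artinian modules. To obtain (ii), it establishes the formula $\dim M_{\mathfrak p}+\dim R/\mathfrak p=d$ on $\operatorname{Usupp}M$ and then quotes the fact that this formula implies catenarity.

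That fact is Ratliff's criterion ([R, Theorem 2.2] for domains; see also [McR]), a substantial theorem in itself. Its textbook proof [Mat, Theorems 31.1–31.4] passes through a finiteness theorem of McAdam [Mc] and two existence theorems of Ratliff for primes of prescribed height and dimension.

Later papers treat quasi-unmixed Artinian modules [NA] and local cohomology with arbitrary support [NC]. Ratliff's criterion is still quoted in recent work on this subject, for example in the proof of [HN, Theorem 1.1]. I know of no earlier proof of the full theorem simpler than that of [CDN].

### What is new

The contribution is the proof, which is simpler in two ways.

1. The results behind Ratliff's criterion are replaced by one explicit construction, the ideal $(1+b^2/a)J$ in Lemma 1. This proves the criterion for arbitrary local rings from basic dimension theory, with no induction and no auxiliary algebra.
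2. All four conditions are read on one inclusion $A\subseteq B$ of Noetherian local rings. Each implication then takes a few lines, without secondary representation or Artinian dimension theory.

Several ideas are inherited. The statement of Lemma 1 is a case of Ratliff's existence theorem, and deducing catenarity by moving a prime into general position is the strategy of [Mat, §31]. Lemma 3 goes back to Macdonald and Sharp [MS]. The first four implications in Section 4 streamline arguments of [CDN]. All of these are proved below.

### Standard facts used

We assume only the following textbook facts, on which [CDN] also rests.

* **Dimension theory** [Mat, §§13–14]. We use prime avoidance and systems of parameters. A prime minimal over an ideal with $n$ generators has height at most $n$ (Krull), and a prime of height $n$ is minimal over such an ideal. Factoring a local ring by a nonzerodivisor in its maximal ideal lowers the dimension by one.
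* **Completion** [Mat, §8 and Theorems 9.5, 15.1, 29.4]. The map $R\to\widehat R$ is faithfully flat and satisfies going down. One has $\dim\widehat R/I\widehat R=\dim R/I$, and $\widehat R$ is catenary.
* **Local cohomology** [BS, 4.3.2, 6.1.2, 6.1.4, 7.1.3]. For finitely generated $L\neq0$, the module $H^i_{\mathfrak m}(L)$ is Artinian and is unchanged by completing $R$ and $L$. It is zero for $i>\dim L$ and nonzero for $i=\dim L$.
* **Matlis duality** [BS, §10.2]. Over $\widehat R$, Matlis duality is exact, preserves annihilators, and takes Artinian modules to finitely generated modules.

## 2. Moving a prime

**Lemma 1.** *Let $(D,\mathfrak n)$ be a Noetherian local domain, $\mathfrak q\neq\mathfrak n$ a prime of height one, and $0\ne a\in\mathfrak q$. Then there is a prime $\mathfrak q'$, minimal over a principal ideal, such that*
$$a\notin\mathfrak q'\qquad\text{and}\qquad\dim D/\mathfrak q'=\dim D/\mathfrak q .$$

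*Proof.* Let $J=aD_{\mathfrak q}\cap D$, the $\mathfrak q$-primary component of $aD$. Since $(J/aD)_{\mathfrak q}=0$, some $b\notin\mathfrak q$ satisfies $bJ\subseteq aD$. Multiplying $b$ by an element of $\mathfrak n\setminus\mathfrak q$, we may assume $b\in\mathfrak n$. In the fraction field, put
$$u=1+b^2/a,\qquad J'=uJ .$$
For $y\in J$ we have $uy-y=b\,(by/a)\in bD$. Hence $J'$ is an ideal of $D$, and
$$J'+bD=J+bD. \tag{1}$$

The element $b$ is a nonzerodivisor on $D/J$, because $J$ is $\mathfrak q$-primary. It is also a nonzerodivisor on $D/J'$. Indeed, suppose $bz=uy$ with $z\in D$ and $y\in J$. As $uy-y\in bD$, we have $y=bw$ with $w\in D$. Then $w\in J$, and so $z=uw\in J'$.

Therefore (1) gives $\dim D/J'=\dim D/J=\dim D/\mathfrak q$. Choose a minimal prime $\mathfrak q'$ of $J'$ with $\dim D/\mathfrak q'=\dim D/\mathfrak q$. Being a nonzerodivisor modulo $J'$, the element $b$ is not in $\mathfrak q'$. Since $f=ua=a+b^2$ lies in $J'$, it follows that $a\notin\mathfrak q'$.

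Finally, $bJ'\subseteq fD\subseteq J'$. So $J'$ and $fD$ agree after localizing at $\mathfrak q'$, and $\mathfrak q'$ is minimal over $fD$. ∎

**Proposition 2** (Ratliff's criterion). *Let $A$ be a Noetherian local ring of dimension $d$. Suppose that $\dim A/\mathfrak q\ge d-n$ whenever $\mathfrak q$ is a prime minimal over an ideal with $n\ge0$ generators. Then $A$ is catenary.*

By Krull's theorem and its converse, the hypothesis is equivalent to the usual one, namely $\operatorname{ht}\mathfrak q+\dim A/\mathfrak q=d$ for all $\mathfrak q$.

*Proof.* Let $\mathfrak p\subsetneq\mathfrak q$ be primes with no prime strictly between them. It suffices to show that $\dim A/\mathfrak q\ge\dim A/\mathfrak p-1$, for then the dimension drops by exactly one at each step of every saturated chain. This is clear if $\mathfrak q$ is maximal, so assume it is not.

Let $h=\operatorname{ht}\mathfrak p$, and choose an ideal $I$ with $h$ generators over which $\mathfrak p$ is minimal. The intersection of $\mathfrak q$ with the other minimal primes of $I$ is not contained in $\mathfrak p$. Choose $a\notin\mathfrak p$ in this intersection.

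Lemma 1, applied in $A/\mathfrak p$, gives an element $f\in A$ and a prime $\mathfrak q'$ minimal over $\mathfrak p+fA$, with $a\notin\mathfrak q'$ and $\dim A/\mathfrak q'=\dim A/\mathfrak q$. Every prime that contains $I$ and omits $a$ contains $\mathfrak p$. Hence $\mathfrak q'$ is also minimal over $I+fA$, which has $h+1$ generators. Thus
$$\dim A/\mathfrak q=\dim A/\mathfrak q'\ \ge\ d-h-1\ \ge\ \dim A/\mathfrak p-1 .\qquad ∎$$

## 3. Two rings

Call $\mathfrak p\in\operatorname{Supp}M$ a *top prime* if $\dim R/\mathfrak p=d$. Every nonzero submodule of $N$ has dimension $d$, and $N_{\mathfrak p}=M_{\mathfrak p}$ at each top prime. So the minimal elements of $\operatorname{Usupp}M$ are exactly the top primes.

**Lemma 3.** $V(\operatorname{Ann}_RH)=\operatorname{Usupp}M$.

*Proof.* It suffices to show that $\operatorname{Ann}N\subseteq\operatorname{Ann}H\subseteq\mathfrak p$ for each top prime $\mathfrak p$. On finitely generated modules of dimension at most $d$, the functor $H^d_{\mathfrak m}$ is right exact, and it kills precisely those of dimension less than $d$. In particular $H\cong H^d_{\mathfrak m}(N)$, which gives the first inclusion.

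For the second, let $x\notin\mathfrak p$ and $L=M/\mathfrak pM$. Then $\dim L/xL<\dim L=d$. So $x$ acts surjectively on $H^d_{\mathfrak m}(L)$, which is a nonzero quotient of $H$. Hence $xH\ne0$. ∎

Now consider the inclusion of local rings
$$A=R/\operatorname{Ann}_RH\ \subseteq\ B=\widehat R/\operatorname{Ann}_{\widehat R}H .$$
Their maximal ideals are $\mathfrak mA$ and $\mathfrak mB$. Lemma 3, applied to $M$ and to $\widehat M$, gives
$$\operatorname{Spec}A=\operatorname{Usupp}M,\qquad \operatorname{Spec}B=\operatorname{Usupp}_{\widehat R}\widehat M .$$
Both rings are therefore equidimensional of dimension $d$. Condition (ii) says that $A$ is catenary, and (iii) says that $\operatorname{Spec}B\to\operatorname{Spec}A$ is surjective.

For any prime $P$ of $\widehat R$, the ring $\widehat R/P$ is a quotient of the completion of $R/(P\cap R)$. Hence
$$\dim R/(P\cap R)\ \ge\ \dim\widehat R/P. \tag{2}$$
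In particular, the same inequality holds for $A\subseteq B$.

The Matlis dual $K$ of $H$ is a finitely generated faithful $B$-module. For an ideal $I=(x_1,\dots,x_n)$ of $A$, dualizing the exact sequence $0\to(0:_HI)\to H\to H^{\oplus n}$ shows that $0:_HI$ has dual $K/IK$. The support of $K/IK$ is $V(IB)$, so
$$\sqrt{\operatorname{Ann}_B(0:_HI)}=\sqrt{IB}. \tag{3}$$

For $I$ proper, it follows that the Artinian module $0:_HI$ has finite length if and only if $\dim B/IB=0$. This requires $n\ge d$, and it holds when $I$ is generated by a system of parameters of $A$. Thus a sequence in $\mathfrak m$ is a system of parameters of $H$ exactly when it is one of $B$. Since $N$ and $A$ have the same support, (iv) says that every system of parameters of $B$ lying in $A$ is a system of parameters of $A$. The converse is automatic.

## 4. Proof of the theorem

**(iii) ⇒ (i).** Let $\mathfrak p\in\operatorname{Spec}A$, and write $\mathfrak p=P\cap A$ with $P\in\operatorname{Spec}B$. By (3),
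$$\mathfrak p\subseteq\operatorname{Ann}_A(0:_H\mathfrak p)\subseteq\sqrt{\mathfrak pB}\cap A\subseteq P\cap A=\mathfrak p .$$

**(i) ⇒ (iv).** If a prime $\mathfrak p$ of $A$ contains a system of parameters of $H$, then $0:_H\mathfrak p$ has finite length. Its annihilator is $\mathfrak p$, so $\mathfrak p$ is maximal. The sequence is therefore a system of parameters of $A$.

**(iv) ⇒ (iii).** Let $\mathfrak p\in\operatorname{Spec}A$. Choose $x_1,\dots,x_r\in\mathfrak p$ with $\dim B/(x_1,\dots,x_r)B=d-r$ and $r$ as large as possible. Only finitely many primes $P\supseteq(x_1,\dots,x_r)B$ have $\dim B/P=d-r$. One of them contains $\mathfrak p$, since otherwise prime avoidance would supply $x_{r+1}$. Fix such a $P$.

Because $\mathfrak mB$ is maximal, prime avoidance in $\mathfrak mA$ extends $x_1,\dots,x_r$ to a system of parameters of $B$ lying in $A$. By (iv), this is a system of parameters of $A$. Together with (2), this gives
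$$\dim A/\mathfrak p\ \le\ d-r\ =\ \dim B/P\ \le\ \dim A/(P\cap A).$$
As $\mathfrak p\subseteq P\cap A$, we conclude that $\mathfrak p=P\cap A$.

**(ii) ⇒ (iii).** Let $\mathfrak p\in\operatorname{Usupp}M$ and $e=\dim R/\mathfrak p$. Since $\mathfrak p$ contains a top prime $\mathfrak p_0$, catenarity gives a chain $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_{d-e}=\mathfrak p$. Choose a prime $P\supseteq\mathfrak p\widehat R$ with $\dim\widehat R/P=e$. By (2), $P\cap R=\mathfrak p$.

Going down lifts the chain to $P_0\subsetneq\dots\subsetneq P_{d-e}=P$. Then $P_0\in\operatorname{Supp}\widehat M$ and $\dim\widehat R/P_0\ge d$. So $P_0$ is a top prime of $\widehat M$, and $P\in\operatorname{Usupp}_{\widehat R}\widehat M$.

**(iii) ⇒ (ii).** Let $\mathfrak q\in\operatorname{Spec}A$ be minimal over an ideal $I$ with $n$ generators. By (iii), some prime of $B$ lies over $\mathfrak q$. Inside it, choose a prime $Q$ minimal over $IB$. Then $Q\cap A=\mathfrak q$, by the minimality of $\mathfrak q$. Since $B$ is catenary and equidimensional, (2) and Krull's theorem give
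$$\dim A/\mathfrak q\ \ge\ \dim B/Q\ =\ d-\operatorname{ht}Q\ \ge\ d-n .$$
By Proposition 2, $A$ is catenary. ∎

## 5. Comparison with the original proof

| Step | In [CDN] | Here |
|---|---|---|
| Identifying $V(\operatorname{Ann}H)$ | Quoted theorem on attached primes | Right exactness of $H^d_{\mathfrak m}$ |
| From (iv) to (i) and (iii) | Secondary representation, Noetherian dimension, two results of [TZ] | Prime avoidance |
| Obtaining the height formula | A lemma on parameters, then a step-by-step construction of a chain of primes | Krull's theorem for one prime of $B$ |
| From the height formula to catenarity | Quoted | Proved in Section 2 |

If Ratliff's criterion is granted, as it is in [CDN], then Sections 3 and 4 are the whole proof. Section 2 removes that citation as well.
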